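\documentclass[11pt,twoside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathptmx,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\rank}{rank}

\title[Factorisations of matrices preserving full interlacing]
{Bidiagonal and tridiagonal factorisations\\ of matrices preserving full interlacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Athanasiadis and Wagner: a matrix that preserves fully interlacing sequences need not be fully interlacing, and for polynomial matrices we determine exactly which further conditions are required.
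Using Neville elimination and Casorati determinants, we describe all polynomial preservers of full column rank whose rank drops by at most one at each nonzero point. They are the products of nonnegative bidiagonal matrices, tridiagonal matrices of an explicit kind, shifts, and insertions of zero rows.
Using this factorisation, we show that a polynomial matrix of any size and rank is fully interlacing if and only if it and its flip are preservers and its rank drops, away from the origin, only on one half-line and only by one.
As a case study, we treat the multiplication of polynomials with totally nonnegative generalised Hurwitz matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and motivation}

This paper is about the transformations
\begin{equation}\label{eq:transformation}
\big(B_0(x),\dots,B_{q-1}(x)\big)^\top\longmapsto \mathcal{A}(x)\,\big(B_0(x),\dots,B_{q-1}(x)\big)^\top,
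\end{equation}
given by a $p\times q$ real polynomial matrix $\mathcal{A}(x)$, that preserve full interlacing. A sequence of power series $(B_0,\dots,B_{q-1})$ is fully interlacing if the matrix whose rows list the coefficients of
\[
\dots,\ B_0,\ \dots,\ B_{q-1},\ xB_0,\ \dots,\ xB_{q-1},\ x^2B_0,\ \dots
\]
is totally nonnegative, that is, has no negative minors.

For polynomials with nonnegative coefficients, this condition means that the zeros are real when $q=1$, and that they are real and interlace when $q=2$. For $q\geq3$ it is strictly stronger than pairwise interlacing. The corresponding matrices are the generalised Hurwitz matrices, studied by Goodman and Sun \cite{GS} in connection with refinable functions and by Holtz, Khrushchev, and Kushel \cite{HKK} in connection with zero-free sectors.

Matrix recurrences of the form \eqref{eq:transformation} are a standard tool for proving that combinatorial polynomials have real zeros \cite{Branden,Fisk,Leander}, and Br\"and\'en characterised the matrices that preserve pairwise interlacing \cite[Thm.~7.8.5]{Branden}. Athanasiadis and Wagner \cite{AW} introduced full interlacing for matrices of any size, as the total nonnegativity of the block Toeplitz matrix with symbol $\mathcal{A}(x)$. They proved that such matrices preserve fully interlacing sequences and left the converse open \cite[Thm.~4.3 and Rem.~4.6]{AW}.

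The unrestricted converse fails for an elementary reason: the matrix $(1+x)I_2$ is a preserver and is not fully interlacing. The substantial problem is to find out what the preservers are and what separates them from fully interlacing matrices. Two earlier factorisation theories are close to this problem. Lam and Pylyavskyy \cite{LP} factorised totally nonnegative block Toeplitz matrices with square blocks into periodic bidiagonal matrices. For pairs of polynomials, the cascade synthesis of Darlington \cite{Darlington} and Potapov's theory \cite{Potapov} decompose $2\times2$ matrices that preserve positive real functions into sections attached to the zeros of the determinant. We are not aware of a description of the preservers of fully interlacing sequences of length three or more.

Our aims are to give such a description and to derive from it the exact form of the converse.
In Section~\ref{sec:Neville}, we show that Neville elimination can be applied to a preserver, although its minors may be negative.
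In Section~\ref{sec:Casorati}, we classify the polynomial preservers of rank $q$ whose rank is at least $q-1$ at every $x\neq0$, a condition satisfied by generic matrices with $p\geq q$.
In Section~\ref{sec:conditions}, we characterise the fully interlacing matrices among all polynomial preservers, with no restriction on size or rank. In particular, the converse is true whenever $p\geq q$ and the maximal minors have no common nonzero root.
Section~\ref{sec:case} is a case study of generalised Hurwitz matrices.
We do not classify the preservers outside the hypotheses of Section~\ref{sec:Casorati}, and we take $\mathcal{A}$ to be polynomial throughout, while the sequences on which it acts may be power series.

\section{Background}

\subsection{Periodic matrices and full interlacing}

A real matrix $M=\big(M(u,w)\big)_{u,w\in\Z}$ has \emph{type} $(p,q)$ if $M(u+p,w+q)=M(u,w)$ for all $u,w$. Its \emph{symbol} is the $p\times q$ matrix
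\[
\widehat{M}(x)=\Big(\sum_{n\in\Z}M(i,qn+j)\,x^n\Big)_{0\leq i<p,\ 0\leq j<q},
\]
and the symbol of a product is the product of the symbols. We call $M$ \emph{banded} if $\widehat M$ is a Laurent polynomial. The \emph{rank} of a banded matrix is the rank of its symbol over $\R(x)$. Following \cite{AW}, the symbol is \emph{fully interlacing} if $M$ is totally nonnegative. Multiplying a symbol by a power of $x$ only renumbers the columns of $M$, so negative powers are harmless.

A \emph{$q$-vector} is a matrix $H$ of type $(q,1)$ whose symbol consists of formal Laurent series. We identify it with the sequence $H_w(x)=\sum_vH(w,v)x^v$, $w\in\Z$. Then
\[
H_{w+q}=x\,H_w\qquad\text{and}\qquad (MH)_u=\sum_wM(u,w)\,H_w .
\]
We write $\delta$ for the $q$-vector with $\delta_{qn}=x^n$ and all other entries zero. A banded matrix $M$ of type $(p,q)$ is a \emph{preserver} if $MH$ is totally nonnegative for every totally nonnegative $q$-vector $H$. Products of preservers are preservers. By the Cauchy--Binet formula, so are totally nonnegative banded matrices.

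The \emph{flip} of $M$ is the matrix $M^\perp(u,w)=M(-1-w,-1-u)$, of type $(q,p)$. Flipping reverses products, preserves total nonnegativity, and reflects the symbol in its antidiagonal \cite[Thm.~4.1]{AW}.

\subsection{Elementary and regular matrices}

Let $\Lambda$ be the shift matrix, whose nonzero entries are $\Lambda(u,u+1)=1$. For $q\geq2$, an \emph{elementary matrix} of type $(q,q)$ is obtained from the identity by placing one number $t\geq0$ in all positions $(u,u+1)$, or in all positions $(u+1,u)$, with $u$ in a fixed class modulo $q$. We call it \emph{upper} or \emph{lower}, respectively. Its symbol has determinant $1$, and its inverse is obtained by changing $t$ to $-t$.

We denote by $\U_q$ the set of finite products of elementary matrices and positive diagonal matrices of type $(q,q)$. It is path-connected and its members are totally nonnegative. An \emph{insertion} is a $0$-$1$ matrix of type $(p,p-1)$ which, acting on the left, inserts one zero row in each period. It is totally nonnegative and its transpose is a left inverse.

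For $M$ of type $(q,q)$, we set $M^\sharp(u,w)=(-1)^{u+w}M(u,w)$. This operation is multiplicative and sends an elementary matrix to its inverse. Up to conjugation by a diagonal matrix of signs, the symbol of $M^\sharp$ is $\widehat M\big((-1)^qx\big)$.

A matrix $G$ of type $(q,q)$ is \emph{regular of width} $d$ if, for some $j$, its entries vanish unless $j\leq w-u\leq j+d$ and are positive when $w-u$ equals $j$ or $j+d$. It is \emph{normalised} if $j=0$. We need two simple facts.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} \emph{The determinant of $\widehat G$ is $x^j$ times a polynomial of degree $d$ with nonzero constant term.}

Indeed, $\det\widehat\Lambda=\pm x$. The symbols of $\Lambda^{-j}G$ and $\Lambda^{-j-d}G$ are polynomials in $x$ and in $1/x$, respectively, with invertible triangular constant terms.

\item\label{R2} \emph{If $G$ and $G'$ are regular of the same width and $G=G'Z$ with $Z$ banded, then $Z$ is a power of $\Lambda$ times a positive diagonal matrix.}

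Indeed, multiplication by $G'$ increases the distance between the first and last nonzero entries of a column by exactly $d$ and keeps the signs of those entries.
\end{enumerate}

\subsection{Two results on totally nonnegative matrices}

The first is Whitney's reduction theorem \cite{Whitney}.

\begin{theorem}\label{thm:Whitney}
Let $(a_{i,j})$ be a finite totally nonnegative matrix with $a_{k,1},a_{k+1,1}>0$ and $a_{i,1}=0$ for $i>k+1$. Subtracting $a_{k+1,1}/a_{k,1}$ times row $k$ from row $k+1$ gives a totally nonnegative matrix.
\end{theorem}

The second is due to Gantmacher and Krein \cite[Ch.~V]{GK}; see also \cite[\S1]{Karp}. Sign changes are counted after discarding zeros.

\begin{theorem}\label{thm:GK}
If a real $n\times(n+d)$ matrix has rank $n$ and nonnegative maximal minors, and $y\neq0$ is in its kernel, then the sequence $\big((-1)^wy_w\big)_w$ has at most $d-1$ sign changes.
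\end{theorem}

\section{Factorisations linked to Neville elimination}\label{sec:Neville}

In this section, we remove elementary factors from a preserver until its rows are in echelon form at both ends. For totally nonnegative matrices this is Neville elimination, whose periodic version is used in \cite{LP}. For a preserver, we justify each step on the images of suitably chosen vectors. We then deduce a restriction on the rank of a fully interlacing symbol.

For a nonzero row $u$ of a banded matrix, let $l(u)$ and $r(u)$ be the columns of its first and last nonzero entries. The matrix is \emph{reduced} if it has no zero rows and both $l$ and $r$ are strictly increasing. A reduced matrix of type $(q,q)$ is regular as soon as these first and last entries are positive.

\begin{theorem}\label{thm:reduction}
Every nonzero preserver $M$ of type $(p,q)$ and rank $\rho$ admits a factorisation
\[
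M=L\,C,
\]
where $L$ is a product of elementary matrices and insertions, and $C$ is a reduced preserver of type $(\rho,q)$ with nonnegative entries. If $M$ is totally nonnegative, then so is $C$.
\end{theorem}

Since $L$ has a banded left inverse, $\widehat M(x)$ and $\widehat C(x)$ have the same rank at every $x\neq0$. The proof of the theorem rests on two lemmas. The first is a periodic form of Theorem~\ref{thm:Whitney}.

\begin{lemma}\label{lem:Neville}
Let $H$ be a totally nonnegative matrix of type $(p,q)$ with $p\geq2$, not necessarily banded. Suppose that $H(u,c)>0$, that $H(u',v)=0$ for $u'\geq u$ and $v<c$, and that $H(u',c)=0$ for $u'\geq u+2$. Put $t=H(u+1,c)/H(u,c)$. Subtracting $t$ times row $u+np$ from row $u+np+1$, for all $n\in\Z$, gives a totally nonnegative matrix.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:Neville}]
The operations involve disjoint pairs of rows, each leaves the hypotheses for the others intact, and only finitely many affect a given minor. So it suffices to treat one operation, with $t>0$, on a finite matrix containing rows $u,u+1$ and column $c$. We use induction on its size, and we may delete zero rows and columns.

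If $c$ is the first column, Theorem~\ref{thm:Whitney} applies. Suppose that it is not. The $2\times2$ minors show that the nonzero entries of the first column form an initial segment, which lies above row $u$, and that those of the first row also form an initial segment. By Theorem~\ref{thm:Whitney} and its transpose, we can clear the first column from the bottom and then the first row from the right, leaving only the corner entry and retaining total nonnegativity. These operations have totally nonnegative inverses, commute with ours, and do not alter the entries in rows $u'\geq u$ and columns $v\leq c$. The induction hypothesis, applied to the matrix without its first row and column, finishes the proof.
\end{proof}

The second lemma reduces the definition of a preserver to polynomial test vectors. Its proof uses the generalised Euclidean algorithm of \cite{HKK}, whose recurrence is also the Euler--Gauss recurrence for branched continued fractions in \cite{PSZ}.

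\begin{lemma}\label{lem:tests}
A banded matrix $M$ of type $(p,q)$ is a preserver if and only if $MU\delta$ is totally nonnegative for every $U\in\U_q$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tests}]
It is enough to show that every totally nonnegative $q$-vector $H\neq0$ is a coefficientwise limit of vectors $x^jh(x)\,U\delta$, where $U\in\U_q$ and the Toeplitz matrix of $h$ is totally nonnegative. This is clear for $q=1$, so let $q\geq2$.

Replace each zero entry of $H$ by the nearest preceding nonzero one. The new vector is totally nonnegative, and $H$ is recovered from it by a nonnegative diagonal matrix. Hence we may assume that no $H_w$ vanishes. By the $2\times2$ minors, the order of $H_w$ at $x=0$ is nondecreasing in $w$. After multiplication by a power of $x$ and a positive diagonal matrix, some $q$ consecutive entries are therefore power series $g_{q-1},\dots,g_1,g_0$ with constant term $1$.

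By Lemma~\ref{lem:Neville}, the sequence $\big((g_0-g_1)/x,\,g_{q-1},\dots,g_1\big)$ is fully interlacing. If its first entry is nonzero, then the monotonicity of the orders shows that it equals $\alpha_0g_q$ with $\alpha_0>0$ and $g_q(0)=1$. Otherwise, we set $\alpha_0=0$ and $g_q=g_{q-1}$. In both cases $(g_q,\dots,g_1)$ is fully interlacing. Iterating, we obtain
\begin{equation}\label{eq:EulerGauss}
g_m=g_{m+1}+\alpha_m\,x\,g_{m+q},\qquad \alpha_m\geq0,\qquad m\geq0.
\end{equation}
The series $g_m$ decrease coefficientwise, and $\sum_m\alpha_m\leq g_0'(0)$.

Fix $n$, and put $h=g_{n+q-1}$ and $\varepsilon_n=\sum_{m\geq n}\alpha_m$. Define $\tilde g_m=h$ for $n\leq m<n+q$, and define $\tilde g_m$ by the recurrence \eqref{eq:EulerGauss} for $m<n$. The coefficientwise inequalities
\[
\tilde g_m\leq g_m\leq(1+\varepsilon_nx)\,\tilde g_m
\]
hold for $n\leq m<n+q$, and hence for all smaller $m$. Thus $\tilde g_m\to g_m$ as $n\to\infty$.

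A $q$-vector with $q$ consecutive entries equal to $1$ belongs to $x^j\U_q\delta$ for some $j$. Each use of \eqref{eq:EulerGauss} multiplies one class of entries by $\alpha_m$ and then adds the preceding entries to them. This operation is a member of $\U_q$ if $\alpha_m>0$, and a limit of members if $\alpha_m=0$. The required approximation follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
By Lemma~\ref{lem:tests}, we need only consider banded test vectors. These have the form $H(w,v)=\beta(w-qv)$ with $\beta$ finitely supported. If $\beta\geq0$ is supported in $q$ consecutive integers, then $H$ is totally nonnegative. Taking $\beta$ supported at one point shows that the entries of a preserver are nonnegative. Zero rows can be removed by splitting off insertions, so suppose that $M$ has none.

We first show that $l$ is nondecreasing. Suppose that $u<u'$ and $w'=l(u')<l(u)=w$. Choose $m\geq1$ with $w'-q<w-mq\leq w'$, and let $\beta$ be the indicator function of $\{w',w-mq\}$. Then
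\[
(MH)(u,0)=0,\qquad (MH)(u',0)>0,\qquad (MH)(u,m)>0,
\]
so $MH$ has a negative minor, a contradiction. The reflection $(u,w)\mapsto(-u,-w)$ shows that $r$ is nondecreasing too.

If $l$ is not strictly increasing, then $p\geq2$ and there is $u$ with $l(u)=l(u+1)=w_0<l(u+2)$. Put $t=M(u+1,w_0)/M(u,w_0)$ and let $M'$ be obtained by subtracting $t$ times row $u$ from row $u+1$ in each period. Then $M=EM'$ with $E$ elementary. We claim that $M'$ is a preserver.

Let $H\neq0$ be a banded totally nonnegative vector. Suppose first that the largest point of the support of $\beta$ is congruent to $w_0$ modulo $q$. Renumbering the columns of $H$, we may take this point to be $w_0$. For $u'\geq u$, we then have
\[
(MH)(u',v)=0\quad\text{for }v<0,\qquad (MH)(u',0)=M(u',w_0)\,\beta(w_0).
\]
So Lemma~\ref{lem:Neville} applies to $MH$ with the same multiplier $t$, and $M'H$ is totally nonnegative. For general $H$, the vector $(I+\eta\Lambda^{-1})^nH$ with $\eta>0$ is totally nonnegative, and the largest point of its support has moved by $n$. We choose $n$ to obtain the congruence and let $\eta\to0$. This proves the claim. If $M$ itself is totally nonnegative, Lemma~\ref{lem:Neville} shows directly that $M'$ is as well.

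If $r$ is not strictly increasing, we use the reflected step. Each step strictly decreases the sum of $r(u)-l(u)+1$ over the nonzero rows of a period, so the process ends with a reduced matrix $C$. The rows of $C$ begin in distinct columns and are therefore linearly independent. Hence $\widehat C$ has full row rank, and $C$ has type $(\rho,q)$.
\end{proof}

\begin{corollary}\label{cor:rank}
If $M$ is a totally nonnegative banded matrix of rank $\rho\geq1$, then for all $x\in\C\setminus\{0\}$,
\begin{equation}\label{eq:rank}
\rank\widehat M(x)\geq
\begin{cases}
\rho-1&\text{if }(-1)^\rho x\in(0,\infty),\\
\rho&\text{otherwise.}
\end{cases}
\end{equation}
\end{corollary}

\begin{proof}
Applying Theorem~\ref{thm:reduction} to $M$ and then to $C^\perp$, and removing a shift, we may assume that $M$ is a normalised regular matrix of type $(\rho,\rho)$ and width $d$. By Theorem~\ref{thm:GK}, applied to blocks of consecutive rows, every nonzero real solution of $M^\sharp y=0$ has fewer than $d$ sign changes.

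A null vector of the symbol of $M^\sharp$ at $\xi\neq0$ extends to a solution with $y_{w+\rho}=\xi y_w$. We scale it so that some entry is $1$. If $\xi\notin(0,\infty)$, its real part changes sign infinitely often, which is impossible. If $\xi>0$ and the null space has dimension at least two, then it contains a real vector with entries of both signs, and we reach the same contradiction.
\end{proof}

\section{Factorisations linked to Casorati determinants}\label{sec:Casorati}

When the rank is $q$, the matrix $C$ in Theorem~\ref{thm:reduction} is regular. In this section, we split it into factors of width one and two. We first multiply it on the right by a member of $\U_q$ that brings its kernel close to an explicit model. There we construct the factors from Casorati determinants, by the discrete form of P\'olya's factorisation of differential operators \cite{Polya}. Finally, we transport the factors back to the original matrix.

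A normalised regular matrix $T$ of width two is tridiagonal about its first superdiagonal. We write $a_u,b_u,c_u$ for its entries in positions $(u,u),(u,u+1),(u,u+2)$. Its minor $\Delta_n(u)$ in rows $u,\dots,u+n-1$ and columns $u+1,\dots,u+n$ satisfies
\begin{equation}\label{eq:continuant}
\Delta_{n+1}(u)=b_{u+n}\Delta_n(u)-a_{u+n}c_{u+n-1}\Delta_{n-1}(u),\qquad \Delta_0(u)=1,\quad\Delta_{-1}(u)=0.
\end{equation}
We call a normalised regular matrix $T$ of type $(q,q)$ an \emph{admissible factor} if either
\begin{itemize}
\item it has width one, so that it is bidiagonal with positive entries on both diagonals; or
\item $q\geq2$, it has width two, $\Delta_n(u)\geq0$ for all $u$ and all $n<q$, and the quadratic $\det\widehat T(x)$ does not have two distinct real zeros.
\end{itemize}
The flip of an admissible factor is admissible.

\begin{theorem}\label{thm:classification}
Let $M$ be a banded matrix of type $(p,q)$ and rank $q$ such that $\rank\widehat M(x)\geq q-1$ for all $x\in\C\setminus\{0\}$. Then $M$ is a preserver if and only if
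\begin{equation}\label{eq:factorisation}
M=L\,\Lambda^jD\,T_s\cdots T_1,
\end{equation}
where $L$ is a product of elementary matrices and insertions, $j\in\Z$, $D\in\U_q$ is diagonal, and $T_1,\dots,T_s$ are admissible factors.

Moreover, let $\omega$ be the monic polynomial with $\omega(0)\neq0$ such that $\omega\big((-1)^qx\big)$ is, up to a monomial factor, the greatest common divisor of the maximal minors of $\widehat M$. If $M$ is a preserver, then $\omega=\pi_1\cdots\pi_s$, where each $\pi_i$ has one of the forms
\begin{equation}\label{eq:pi}
x-\xi\quad\text{with }\xi>0,\qquad\text{or}\qquad(x-\xi)(x-\bar\xi)\quad\text{with }\xi\in\C\setminus[0,\infty).
\end{equation}
For any ordering of these polynomials, \eqref{eq:factorisation} can be chosen with $\det\widehat T_i\big((-1)^qx\big)$ proportional to $\pi_i(x)$.
\end{theorem}

We need two auxiliary results. The first lets admissible factors pass through members of $\U_q$.

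\begin{lemma}\label{lem:exchange}
Let $T$ be an admissible factor and $U\in\U_q$. Then
\[
TU=U'T'\qquad\text{and}\qquad UT=T''U'',
\]
where $U',U''\in\U_q$, and $T',T''$ are admissible factors whose symbols have determinants proportional to $\det\widehat T$. Furthermore, $T$ is a preserver.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
The second identity is the flip of the first. For the first, we may assume that $U$ is a single factor, and the case of a diagonal factor is clear. Let $e$ be the width of $T$. Replacing $T(u,w)$ by $T(-u,e-w)$ preserves admissibility and exchanges the roles of upper and lower elementary matrices. So let $U$ be upper elementary, with $U(j,j+1)=t$.

The only entries of $TU$ outside the band of $T$ are in position $(j-e,j+1)$ and its translates, and they are nonnegative. The entry immediately below each of them is positive and ends its row. Subtracting a multiple of that row gives $TU=U'T'$, where $U'$ is upper elementary and $T'$ lies in the band of $T$. The matrices $T$ and $T'$ have the same main diagonal, and their symbols have the same determinant. Moreover,
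\[
T^\sharp v=0\quad\Longrightarrow\quad (T')^\sharp\,v'=0,\qquad\text{where } v'=Uv.
\]
If $e=1$, there is a positive solution $v$. Then $v'$ is positive, which forces the superdiagonal of $T'$ to be positive.

Let $e=2$. Two independent real solutions give a sequence $v_u\in\R^2$ with
\[
a_uv_u-b_uv_{u+1}+c_uv_{u+2}=0\qquad\text{and}\qquad v_{u+q}=Sv_u
\]
for a $2\times2$ matrix $S$. Write $[\,\cdot\,,\cdot\,]$ for the determinant. The recurrence and \eqref{eq:continuant} give
\begin{equation}\label{eq:brackets}
c_u\,[v_{u+1},v_{u+2}]=a_u\,[v_u,v_{u+1}],\qquad
[v_u,v_{u+n+1}]=\frac{\Delta_n(u)}{c_u\cdots c_{u+n-1}}\,[v_u,v_{u+1}].
\end{equation}
We order the two solutions so that $[v_u,v_{u+1}]>0$. By \eqref{eq:continuant}, a first zero among $\Delta_1(u),\dots,\Delta_{q-2}(u)$ would be followed by a negative term. Hence
\begin{equation}\label{eq:turning}
[v_u,v_w]>0\quad\text{for }0<w-u<q,\qquad [v_u,v_{u+q}]\geq0.
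\end{equation}

The eigenvalues of $S$ are zeros of $\det\widehat T\big((-1)^qx\big)$, so $S$ does not have two distinct real eigenvalues. The quadratic form $[y,Sy]$ on $\R^2$ is therefore semidefinite. It is nonnegative at the independent vectors $v_0$ and $v_1$, so it is nonnegative everywhere.

Now $v'_u=v_u+tv_{u+1}$ if $u\equiv j\pmod q$, and $v'_u=v_u$ otherwise. When $0<w-u<q$, at most one of $v_u,v_w$ changes, and \eqref{eq:turning} shows that their determinant does not decrease. Also, $[v'_u,v'_{u+q}]=[v'_u,Sv'_u]\geq0$. Thus $v'$ satisfies \eqref{eq:turning}, and the identities \eqref{eq:brackets} for $T'$ show that $T'$ is admissible.

Finally, $TU\delta=U'T'\delta$ for every $U\in\U_q$. The columns of $T'\delta$ are nonnegative translates by multiples of $q$, each supported in at most $q+1$ consecutive rows. So every minor of $T'\delta$ equals the product of its diagonal entries, and $T$ is a preserver by Lemma~\ref{lem:tests}.
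\end{proof}

For the second result, let $\omega$ be a real monic polynomial of degree $d$ with $\omega(0)\neq0$. We denote by $[f_1,\dots,f_d]_\omega$ the determinant of $f_1,\dots,f_d\in\R[x]/(\omega)$ in the basis $1,x,\dots,x^{d-1}$, with empty determinants equal to $1$. Counting zeros with multiplicity, we have
\begin{equation}\label{eq:norm}
[cf_1,\dots,cf_d]_\omega=[f_1,\dots,f_d]_\omega\prod_{\omega(\xi)=0}c(\xi).
\end{equation}
A \emph{vector modulo} $\omega$ is a sequence $(k_w)_{w\in\Z}$ in $\R[x]/(\omega)$ with $k_{w+q}=xk_w$. Such vectors form a finite-dimensional space. The numbers $[k_w,\dots,k_{w+d-1}]_\omega$ are the Casorati determinants of the coordinates of $k$.

\begin{lemma}\label{lem:model}
Let $q\geq2$ and $d\geq1$. There is a vector $K\in x^{d+1}\U_q\delta$ with the following properties.
\begin{enumerate}
\item $[K_0,\dots,K_{d-1}]_\omega>0$.
\item Suppose that $\omega=\pi_1\cdots\pi_s$ with factors of the forms \eqref{eq:pi}. If $G$ is a normalised regular matrix of type $(q,q)$ and width $d$, and $G^\sharp k=0$ for a vector $k$ modulo $\omega$ sufficiently close to $K$, then $G=DT_s\cdots T_1$ with $D$ and $T_i$ as in Theorem~\ref{thm:classification}.
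\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
For $\varepsilon>0$, define
\begin{equation}\label{eq:model}
P_0=\dots=P_{q-1}=1,\qquad P_m=P_{m-1}+\varepsilon xP_{m-q}\quad\text{for }m\geq q.
\end{equation}
Let $K$ be the $q$-vector with $K_w=P_{(d+1)q+w}$ for $0\leq w<q$. As at the end of the proof of Lemma~\ref{lem:tests}, we have $K\in x^{d+1}\U_q\delta$.

Fix $0\leq w<q$ and put $m=(d+1)q+w$. For $0\leq n\leq d$, we have $K_{w+n}=x^aP_{m+n-qa}$ for some $0\leq a\leq n$. If $a<n$, then \eqref{eq:model} writes the term indexed by $(a,n)$ as the term indexed by $(a,n-1)$ plus $\varepsilon$ times the term indexed by $(a+1,n)$. Hence $K_w,\dots,K_{w+d}$ are obtained by a triangular matrix with positive diagonal from the polynomials
\begin{equation}\label{eq:basis}
x^nP_{m-(q-1)n},\qquad0\leq n\leq d.
\end{equation}
These tend to $x^n$ as $\varepsilon\to0$. This proves (i) for small $\varepsilon$.

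For (ii), put $\omega_i=\pi_1\cdots\pi_i$ and $d_i=\deg\omega_i$, and consider
\[
\tau_i(w)=[k_w,\dots,k_{w+d_i-1}]_{\omega_i}.
\]
For $k=K$ and small $\varepsilon$, these numbers are positive when $0\leq w<q$, by \eqref{eq:basis}. The product of the zeros of $\omega_i$ is positive, so \eqref{eq:norm} extends this to all $w$. Once $\varepsilon$ is fixed, the same holds for $k$ near $K$.

Consequently, there is a unique matrix $F_i$ of type $(q,q)$, supported in $0\leq w-u\leq d_i$ and with $F_i(u,u+d_i)=1$, such that $F_ik\equiv0$ modulo $\omega_i$. Fix $i$, put $e=\deg\pi_i$, and let $v=F_{i-1}k/\omega_{i-1}$, regarded as a vector modulo $\pi_i$. Unitriangular changes of rows and of basis give
\begin{equation}\label{eq:ratio}
[v_w,\dots,v_{w+e-1}]_{\pi_i}=\frac{\tau_i(w)}{\tau_{i-1}(w)}>0.
\end{equation}
Let $Q_i$ be the unique matrix supported in $0\leq w-u\leq e$ with $Q_i(u,u+e)=1$ and $Q_iv=0$. By uniqueness, $F_i=Q_iF_{i-1}$. Put $T_i=(-1)^eQ_i^\sharp$. Since $G^\sharp$ differs from $F_s$ only by a scaling of the rows, we obtain
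\[
G=DT_s\cdots T_1,\qquad D(u,u)=G(u,u+d)>0.
\]
The outer entries of $T_i$ are
\[
T_i(u,u)=\frac{\tau_i(u+1)\,\tau_{i-1}(u)}{\tau_i(u)\,\tau_{i-1}(u+1)}>0\qquad\text{and}\qquad T_i(u,u+e)=1,
\]
so $T_i$ is regular. The entries of $v$ span $\R[x]/(\pi_i)$, so multiplying $Q_iv=0$ by the adjugate of the symbol shows that $\pi_i$ divides $\det\widehat Q_i$. They are proportional by \ref{R1}.

It remains to check the minors $\Delta_n$ when $e=2$. By \eqref{eq:brackets} and periodicity, it suffices to prove
\begin{equation}\label{eq:strict}
[v_u,v_w]_{\pi_i}>0\qquad\text{for }0\leq u<q\text{ and }u<w\leq u+q.
\end{equation}
These conditions are open, so we may take $k=K$. For $0\leq w<q$, the polynomial $(F_{i-1}K)_w$ is a combination of the first $d_{i-1}+1$ polynomials in \eqref{eq:basis}, with positive last coefficient. After division by that coefficient, the other coefficients are determined by divisibility by $\omega_{i-1}$, and the combination tends to $\omega_{i-1}$ as $\varepsilon\to0$. Therefore
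\[
v_w=\gamma_w(1+\sigma_wx),\qquad\gamma_w>0,\quad\sigma_w\to0,\qquad0\leq w<q.
\]
By \eqref{eq:ratio}, $\sigma_0<\dots<\sigma_{q-1}$, which gives \eqref{eq:strict} for $w<q$. For $w\geq q$, the quotient $[v_u,v_w]_{\pi_i}/(\gamma_u\gamma_{w-q})$ tends to $[1,x]_{\pi_i}=1$. Hence \eqref{eq:strict} holds for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Every product \eqref{eq:factorisation} is a preserver, by Lemma~\ref{lem:exchange}.

Conversely, let $M$ be a preserver. By Theorem~\ref{thm:reduction}, $M=L\Lambda^jG$ with $G$ a normalised regular preserver, of width $d$ say. Since $L$ has a banded left inverse, $G$ inherits the hypothesis on the rank, and the Cauchy--Binet formula shows that $\det\widehat G\big((-1)^qx\big)$ is proportional to $\omega$. If $d=0$, there is nothing more to prove. If $q=1$, then $G=G\delta$ is totally nonnegative, and Corollary~\ref{cor:rank} splits $\widehat G$ into linear factors with positive coefficients. So let $d\geq1$ and $q\geq2$.

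The symbol of $G^\sharp$ has rank at least $q-1$ everywhere, so its Smith form over $\R[x]$ is $\operatorname{diag}(1,\dots,1,\omega)$. Hence there is a vector $k$ modulo $\omega$ such that $G^\sharp k=0$ and $k_0,\dots,k_{q-1}$ generate the unit ideal. The entries $k_w$, $w\in\Z$, then span $\R[x]/(\omega)$ over $\R$.

We first show that a Casorati determinant has constant sign on $\U_qk$. For $V\in\U_q$, the matrix $U=(V^\sharp)^{-1}$ also belongs to $\U_q$, so $GU$ is a preserver. By Theorem~\ref{thm:reduction} and \ref{R1},
\begin{equation}\label{eq:Darboux}
GU=L_V\,G_V,\qquad G_V^\sharp\,Vk=0,
\end{equation}
where $L_V\in\U_q$ and $G_V$ is normalised regular of width $d$. The entries of $Vk$ span $\R[x]/(\omega)$, and the recurrence in \eqref{eq:Darboux} expresses all of them in terms of $d$ consecutive ones. Thus
\[
\big[(Vk)_0,\dots,(Vk)_{d-1}\big]_\omega\neq0 .
\]
Since $\U_q$ is path-connected, the function $y\mapsto[y_0,\dots,y_{d-1}]_\omega$ does not take both signs on the closure $\mathcal{O}$ of $\U_qk$.

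Next, we find some members of $\mathcal{O}$. This set is invariant under $\U_q$. It is therefore also invariant under the map $y\mapsto y_0\delta$, which is a limit of positive diagonal matrices. Let $E_i$ be upper elementary with a positive parameter in position $(i,i+1)$. Then
\[
(E_0\cdots E_{q-2}\,k)_0=k_0+t_1k_1+\dots+t_{q-1}k_{q-1},\qquad (E_0\cdots E_{q-1}\,\delta)_0=1+tx,
\]
where the positive numbers $t_1,\dots,t_{q-1}$ and $t$ can be prescribed freely. For generic $t_1,\dots,t_{q-1}$, the first expression does not vanish at any zero of $\omega$, and so it is a unit of $\R[x]/(\omega)$. Consequently, with $K$ as in Lemma~\ref{lem:model}, there is a unit $c$ such that
\[
c\,(1+tx)\,K\in\mathcal{O}\qquad\text{for all }t\geq0.
\]
By \eqref{eq:norm} and Lemma~\ref{lem:model}(i), the product $\prod_{\omega(\xi)=0}(1+t\xi)$ does not change sign for $t\geq0$. Hence the negative zeros of $\omega$ have even multiplicity, and $\omega$ is a product of polynomials of the forms \eqref{eq:pi}. Fix any ordering of them.

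Since $cK\in\mathcal{O}$, we can choose $V$ so that $c^{-1}Vk$ is as close to $K$ as we wish. This vector is annihilated by $G_V^\sharp$, so Lemma~\ref{lem:model}(ii) factorises $G_V$. We substitute this factorisation in \eqref{eq:Darboux} and use Lemma~\ref{lem:exchange} to move all members of $\U_q$ to the right. This gives
\[
G=T_s\cdots T_1\,U''U^{-1},
\]
with $U''\in\U_q$ and admissible factors $T_i$ having the prescribed determinants. By \ref{R2}, $U''U^{-1}$ is a positive diagonal matrix, which we absorb into $T_1$.
\end{proof}

\begin{remark}\label{rem:unique}
Let $G=T_s\cdots T_1$ be as in the proof. By the Smith form, the shift $\Lambda^q$ is a cyclic operator on the $d$-dimensional space $\ker G^\sharp$, with minimal polynomial $\omega$. So the subspace annihilated by $\omega_i(\Lambda^q)$, where $\omega_i=\pi_1\cdots\pi_i$, has dimension $\deg\omega_i$. By the adjugate identity it contains $\ker(T_i\cdots T_1)^\sharp$, which has the same dimension. Hence the two spaces coincide, and the factors are determined by $G$ and the ordering, up to diagonal matrices. To decide whether $G$ is a preserver, one therefore only has to compute these factors and check that they are admissible.
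\end{remark}

A nonzero minor of a tridiagonal matrix is a product of off-diagonal entries and of principal minors with consecutive indices, none of larger order. Thus the minors of order less than $q$ of an admissible factor are nonnegative, and the Cauchy--Binet formula gives the following.

\begin{corollary}\label{cor:order}
If a matrix satisfying the hypotheses of Theorem~\ref{thm:classification} is a preserver, then all its minors of order at most $q-1$ are nonnegative.
\end{corollary}

\section{Necessary and sufficient conditions for full interlacing}\label{sec:conditions}

In this section, we give the exact form of the converse asked for in \cite[Rem.~4.6]{AW}, for polynomial matrices of every size and rank. We then show that none of the conditions can be omitted.

\begin{theorem}\label{thm:converse}
A banded matrix $M$ of type $(p,q)$ and rank $\rho\geq1$ is totally nonnegative if and only if the following three conditions hold:
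\begin{enumerate}[label=(\alph*)]
\item $M$ is a preserver;
\item $M^\perp$ is a preserver;
\item $\widehat M(x)$ has rank at least $\rho-1$ when $(-1)^\rho x\in(0,\infty)$, and rank $\rho$ at every other $x\in\C\setminus\{0\}$.
\end{enumerate}
When $\rho=q$, conditions (a) and (c) suffice.
\end{theorem}

\begin{proof}
Necessity follows from the Cauchy--Binet formula and Corollary~\ref{cor:rank}. If $\rho=q$ and (a) and (c) hold, then Theorem~\ref{thm:classification} applies and all zeros of $\omega$ are positive. So all the factors $T_i$ are bidiagonal, and $M$ is totally nonnegative.

Now assume (a)--(c) with $\rho$ arbitrary. Write $M=LC$ as in Theorem~\ref{thm:reduction}. The same theorem, applied to $M^\perp$, gives $M=XR$, where $X$ is banded and $R$ is a totally nonnegative banded matrix of type $(\rho,q)$ with a banded right inverse. Applying it once more, to $R$, we may assume that $R$ is reduced. Multiplying by a left inverse of $L$, we obtain
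\[
C=GR
\]
with $G$ banded of type $(\rho,\rho)$. Since $R$ is reduced, row $u$ of $C$ begins in column $l_R\big(l_G(u)\big)$, and its first entry is the product of the corresponding first entries of $G$ and $R$. The analogous statement holds for the last entries. As $C$ is reduced and nonnegative, $G$ is regular. Moreover, $\widehat G(x)$ and $\widehat M(x)$ have the same rank for all $x\neq0$. It remains to show that $G$ is totally nonnegative.

The constant totally nonnegative $q\times\rho$ matrices form a set with nonempty interior, and $\widehat R(x)$ has rank $\rho$ for all $x\neq0$. We can therefore choose such a matrix $\widehat B$ so that $\widehat R(x)\widehat B$ is invertible at $x=1$ and at every nonzero root of $\det\widehat G$. The matrix $B$ with this symbol is block diagonal and totally nonnegative. Thus $N=RB$ is totally nonnegative of rank $\rho$, and it satisfies \eqref{eq:rank}.

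The product $GN=CB$ is a preserver. It also satisfies \eqref{eq:rank}, because $\widehat G$ and $\widehat N$ are never singular at the same nonzero point. We factorise it by Theorem~\ref{thm:classification}, placing the zeros of $\det\widehat N$ in the rightmost factors. Grouping the factors gives
\[
GN=G'N',
\]
where, by Lemma~\ref{lem:exchange}, we can take $G'$ to be a power of $\Lambda$ times a product of bidiagonal admissible factors, and $N'$ is banded. The determinants of $\widehat G$ and $\widehat G'$ have the same nonzero roots, with multiplicities. So $G$ and $G'$ have the same width, by \ref{R1}.

The rational matrix
\[
(\widehat G')^{-1}\widehat G=\widehat N'\widehat N^{-1}
\]
has no poles in $\C\setminus\{0\}$, since the possible poles of the two sides form disjoint sets. It is therefore the symbol of a banded matrix $Z$, and $G=G'Z$. By \ref{R2}, $Z$ is a shift times a positive diagonal matrix. Hence $G$ is totally nonnegative, and so is $M=LGR$.
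\end{proof}

\begin{corollary}\label{cor:generic}
Let $\mathcal{A}$ be a $p\times q$ real polynomial matrix with $p\geq q$ whose $q\times q$ minors have no common root in $\C\setminus\{0\}$. Then $\mathcal{A}$ preserves fully interlacing sequences if and only if it is fully interlacing.
\end{corollary}

For $p>q$, the hypothesis holds for generic matrices of any given degree.

\begin{remark}\label{rem:examples}
No condition in Theorem~\ref{thm:converse} follows from the other two.

For $q\geq2$, the symbol $(1+x)I_q$ satisfies (a) and (b), because it multiplies a vector on the right by the Toeplitz matrix of $1+x$. The corresponding matrix $I+\Lambda^q$ has the minor $-1$ in rows $0,1$ and columns $1,q$.

The row
\[
\Big((1+x)(3+x),\ \ (2+x)(4+x),\ \ 2+x\Big)
\]
has rank one at every point, so it satisfies (c). Read from right to left, it is pairwise interlacing but not fully interlacing \cite[Ex.~3.4]{AW}. By \cite[Lemma~7.8.3]{Branden}, the sum $\sum_if_ig_{n+1-i}$ has only real zeros whenever $(f_i)_{i=1}^n$ and $(g_i)_{i=1}^n$ are pairwise interlacing sequences of polynomials with nonnegative coefficients. Together with Lemma~\ref{lem:tests}, this shows that the row satisfies (a). Its flip satisfies (b) and (c).
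\end{remark}

\section{Case study: generalised Hurwitz matrices}\label{sec:case}

In this section, we apply our results to Toeplitz matrices. For a power series $b(z)=\sum_nb_nz^n$ and $q\geq2$, the generalised Hurwitz matrix of step $q$ is the $q$-vector
\[
\mathcal{H}_q(b)=\big(b_{qv-w}\big)_{w,v\in\Z}.
\]
Up to a renumbering of the columns, every $q$-vector has this form. For a polynomial $h$, we have $\mathcal{H}_q(hb)=h(\Lambda)\,\mathcal{H}_q(b)$. So multiplication by $h$ preserves the total nonnegativity of these matrices exactly when $h(\Lambda)$, regarded as a matrix of type $(q,q)$, is a preserver.

\begin{theorem}\label{thm:Hurwitz}
Let $h$ be a real polynomial with $h(0)>0$ such that distinct zeros of $h$ have distinct $q$-th powers. Multiplication by $h$ preserves the total nonnegativity of generalised Hurwitz matrices of step $q$ if and only if every zero $z$ of $h$ satisfies $|\arg(-z)|\leq\pi/q$. This condition is sufficient even without the assumption on the $q$-th powers.
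\end{theorem}

\begin{proof}
For $x\neq0$, the eigenvalues of $\widehat\Lambda(x)$ are the $q$ distinct $q$-th roots of $x$. For $\varrho>0$ and $0<\vartheta<\pi$, the matrix $T=\varrho^2I+2\varrho\cos\vartheta\,\Lambda+\Lambda^2$ has
\begin{equation}\label{eq:sines}
\Delta_n(u)=\varrho^n\,\frac{\sin\big((n+1)\vartheta\big)}{\sin\vartheta},
\end{equation}
and the two zeros of $\det\widehat T$ are complex conjugates of each other. Hence $T$ is admissible if and only if $\vartheta\leq\pi/q$. Sufficiency now follows from Lemma~\ref{lem:exchange}, by splitting $h$ into real linear and quadratic factors.

Conversely, suppose that $h(\Lambda)$ is a preserver. Its entries are nonnegative, so the real zeros of $h$ are negative. The assumption on the $q$-th powers says that its symbol has rank at least $q-1$ at every $x\neq0$. If $z=-\varrho e^{i\vartheta}$ is a nonreal zero, then $z^q$ is not real. So we may apply Theorem~\ref{thm:classification} with $\pi_1$ vanishing at $(-z)^q$ and at its conjugate. By Remark~\ref{rem:unique}, $\ker T_1^\sharp$ is spanned by the real and imaginary parts of the sequence $(-z)^w$. Thus $T_1$ is a positive diagonal matrix times $T$. It follows that $T$ is admissible, and $\vartheta\leq\pi/q$.
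\end{proof}

For $q=2$, the sector is the closed left half-plane, and sufficiency reflects the fact that a product of Hurwitz stable polynomials is Hurwitz stable. For general $q$, it is the sector in Schoenberg's sufficient condition for the minors of $h(\Lambda)$ of order at most $q-1$ to be nonnegative \cite{Schoenberg}.

By Corollary~\ref{cor:rank}, applied with type $(1,1)$, the matrix $h(\Lambda)$ is totally nonnegative only if all zeros of $h$ are real. For $\pi/(q+1)<\vartheta<\pi/q$, the matrix $T$ above is a preserver whose determinant has simple zeros, and \eqref{eq:sines} gives $\Delta_q(u)<0$. So the order in Corollary~\ref{cor:order} is optimal for every $q\geq2$, and the converse fails even for square matrices whose determinant has only simple zeros.

\end{document}
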